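\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title{On missing terms in determinants of Cayley tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian group $G$, denote by $\cD(G)$ and $\cP(G)$ the numbers of monomials in the determinant and in the permanent of its Cayley table $\cM_G$. Wang and Zhang showed that $\cD(G)=\cP(G)$ for every abelian $p$-group. We strengthen their theorem and prove its converse for almost all groups.
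\begin{enumerate}
\item For an abelian $p$-group and every $k\ge1$, the polynomials $\det(\cM_G)^k$ and $\per(\cM_G)^k$ have the same monomials. We also determine the $p$-adic valuation of every coefficient of $\det(\cM_G)^k$.
\item Suppose that $G$ is not a $p$-group. Then $\cD(G)<\cP(G)$ if $G$ has a nontrivial cyclic Sylow $2$- or $3$-subgroup, if its Sylow $2$-subgroup has order $4$, or if its exponent is large in one of three explicit senses.
\item The equivalence
\[
\cD(G)=\cP(G)\iff |G|\text{ is a prime power}
\]
holds for all but $O_\varepsilon(X^{15/16+\varepsilon})$ of the abelian groups of order at most $X$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an additive abelian group of order $n\ge2$, and $\cM_G=(x_{a+b})_{a,b\in G}$ is its Cayley table in commuting variables $x_g$. Permuting the columns turns $\det(\cM_G)$, up to sign, into Dedekind's group determinant
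\begin{equation}\label{eq:theta}
\Theta_G=\det(x_{a-b})_{a,b\in G}=\prod_{\chi\in\widehat G}\ell_\chi,
\qquad \ell_\chi=\sum_{g\in G}\chi(g)x_g .
\end{equation}
To a sequence $S=g_1\cdots g_L$ over $G$ we attach its sum $\sigma(S)$ and the monomial $x_S=x_{g_1}\cdots x_{g_L}$. We call $S$ \emph{zero-sum} if $\sigma(S)=0$, and \emph{zero-sum free} if it has no nonempty zero-sum subsequence. The monomials of the permanent were found by Hall.

\begin{theorem}[\cite{Hall}]\label{thm:hall}
The monomials of $\per(\cM_G)$ are the $x_S$ with $S$ a zero-sum sequence of length $n$.
\end{theorem}

Write $\cP(G)$ for the number of these monomials, and $\cD(G)$ for the number of those that survive in $\det(\cM_G)$. The first number is well understood, and it determines $G$ \cite{LZ}. Much less is known about the second. Panyushev \cite{Pan} raised the following question.

\begin{problem}\label{prob}
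For which finite abelian groups is $\cD(G)=\cP(G)$?
\end{problem}

Thomas \cite{Thomas} obtained the equality for cyclic $p$-groups, and Wang and Zhang \cite{WZ} recently extended it to all abelian $p$-groups. In the other direction, Colarte, Mezzetti, Mir\'o-Roig and Salat used a formula of Malenfant \cite{Mal} to prove the following.

\begin{theorem}[\cite{CMMS}]\label{thm:cyclic}
If $n$ is not a prime power, then $\cD(C_n)<\cP(C_n)$.
\end{theorem}

Wang and Zhang note that the inequality is also strict for the noncyclic abelian group of order $12$, and they expect it to be strict whenever $n$ is not a prime power. We are not aware of an earlier proof for an infinite family of noncyclic groups.

A related conjecture, recorded as open in \cite[Section 1.2]{YYS}, says that for any $k\ge1$ the polynomials $\det(\cM_{C_n})^k$ and $\per(\cM_{C_n})^k$ have equally many terms if and only if $n$ is a prime power. Our first result proves the ``if'' part, for all abelian $p$-groups. Its case $k=1$ is the theorem of Wang and Zhang.

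\begin{theorem}\label{thm:powers}
Let $n$ be a power of the prime $p$, and let $k\ge1$. Let $S$ be a zero-sum sequence of length $kn$ over $G$ in which $g$ has multiplicity $\alpha_g$. Then
\[
[x_S]\,\Theta_G^k=\frac{k!\,(n!)^k}{\prod_{g\in G}\alpha_g!}\;u,
\]
where $u$ is a $p$-adic integer with $u\equiv1\pmod p$. In particular, $\det(\cM_G)^k$ and $\per(\cM_G)^k$ have the same monomials.
\end{theorem}

Our other results concern the converse in Problem~\ref{prob}. The first of them holds for groups of any rank and exponent.

\begin{theorem}\label{thm:sylow}
Suppose that $n$ is not a prime power. Then $\cD(G)<\cP(G)$ in each of the following cases.
\begin{enumerate}
\item $G$ has a cyclic subgroup of order $h$ and index $m>1$ with $\gcd(h,m-1)>1$.
\item The Sylow $2$-subgroup of $G$ is nontrivial, and it is cyclic or of order $4$.
\item The Sylow $3$-subgroup of $G$ is nontrivial and cyclic.
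\end{enumerate}
\end{theorem}

This settles Problem~\ref{prob} for every even $n$ not divisible by $8$, and for every multiple of $3$ not divisible by $9$. The next theorem places no restriction on the primes involved.

\begin{theorem}\label{thm:exponent}
There is an absolute constant $n_0$ with the following property. Suppose that $n$ is not a prime power, let $d$ be the exponent of $G$, and let $N$ be the largest order of a Sylow subgroup of $G$. Then $\cD(G)<\cP(G)$ in each of the following cases.
\begin{enumerate}
\item $d\ge n/2$.
\item $d\ge 5000N^5$.
\item $d\ge 2N$, $d\ge n^{15/16}$ and $n\ge n_0$.
\end{enumerate}
\end{theorem}

The condition $d\ge2N$ is automatic when the largest Sylow subgroup is cyclic. Case (2) allows groups that are far from cyclic. For example, for any fixed $r$ it applies to $C_d^r$ with $d=\operatorname{lcm}(1,\dots,M)$ and $M$ large. Case (3) gives an asymptotic answer to Problem~\ref{prob}.

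\begin{theorem}\label{thm:count}
Let $\varepsilon>0$. Up to isomorphism, at most $O_\varepsilon(X^{15/16+\varepsilon})$ abelian groups of order at most $X$ satisfy $\cD(G)=\cP(G)$ without having prime power order. The total number of abelian groups of order at most $X$ with $\cD(G)=\cP(G)$ is
\[
\pi(X)+O_\varepsilon(X^{15/16+\varepsilon}),
\]
where $\pi$ is the prime counting function.
\end{theorem}

So the expected converse holds for almost all groups, and almost all groups with $\cD(G)=\cP(G)$ are $p$-groups. We do not prove the converse for every group.

Section~\ref{sec:powers} contains the proof of Theorem~\ref{thm:powers}, and Section~\ref{sec:sylow} that of Theorem~\ref{thm:sylow}. In Section~\ref{sec:blocks} we reduce the search for a missing term to a subset-sum problem, which we solve in the first two cases of Theorem~\ref{thm:exponent}. The third case and Theorem~\ref{thm:count} are proved in Section~\ref{sec:large}. The last section describes what remains open.

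\section{Supports of powers of the determinant}\label{sec:powers}

In this section we prove Theorem~\ref{thm:powers}. Write $\partial_g=\partial/\partial x_g$. For a sequence $S=g_1\cdots g_{kn}$ with multiplicities $\alpha_g$, put
\[
c_k(S)=\partial_{g_1}\cdots\partial_{g_{kn}}\Theta_G^k=\Bigl(\prod_g\alpha_g!\Bigr)[x_S]\,\Theta_G^k,
\]
and let $c=c_1$. By Theorem~\ref{thm:hall}, $\cD(G)<\cP(G)$ if and only if $c(S)=0$ for some zero-sum $S$ of length $n$.

For a sequence $T$ of length $L$, let $\Pi_0(T)$ be the set of partitions of $\{1,\dots,L\}$ whose blocks all index zero-sum subsequences. The next two lemmas come from \cite[Section 2]{WZ}. We need them with added zeros, so we include the short proofs.

\begin{lemma}\label{lem:partition}
If $T=g_1\cdots g_L$ with $1\le L\le n$, then
\[
c(T\,0^{n-L})=(n-L)!\sum_{\pi\in\Pi_0(T)}(-1)^{L-|\pi|}n^{|\pi|}\prod_{B\in\pi}(|B|-1)!.
\]
\end{lemma}

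\begin{proof}
By \eqref{eq:theta}, the left side is $(n-L)!\sum\chi_1(g_1)\cdots\chi_L(g_L)$, where the sum runs over $L$-tuples of distinct characters. M\"obius inversion on the partition lattice rewrites this sum as
\[
\sum_\pi(-1)^{L-|\pi|}\prod_{B\in\pi}\Bigl((|B|-1)!\sum_{\chi\in\widehat G}\chi\Bigl(\sum_{i\in B}g_i\Bigr)\Bigr).
\]
Now apply the orthogonality relations.
\end{proof}

\begin{lemma}\label{lem:valuation}
Let $r=v_p(n)\ge1$, and let $T$ be a zero-sum sequence of length $L$, with $1\le L\le p^r$. Then
\[
\frac{c(T\,0^{n-L})}{(n-L)!\,n\,(L-1)!}
\]
is a $p$-adic integer congruent to $(-1)^{L-1}$ modulo $p$.
\end{lemma}

\begin{proof}
The partition with one block contributes $(-1)^{L-1}$. For $1\le b\le p^r$, Legendre's formula gives $v_p((b-1)!)=\sum_{i=1}^{r-1}(\lceil b/p^i\rceil-1)$. Take a partition with $k\ge2$ blocks, of sizes $b_1,\dots,b_k$. Since $\lceil L/p^i\rceil\le\sum_j\lceil b_j/p^i\rceil$, we have
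\[
v_p((L-1)!)-\sum_jv_p((b_j-1)!)\le(k-1)(r-1).
\]
Its contribution therefore has valuation at least $(k-1)r-(k-1)(r-1)\ge1$.
\end{proof}

To pass to higher powers we count zero-sum blocks modulo $p$, using the group algebra method of Olson \cite{Olson}.

\begin{lemma}\label{lem:olson}
Let $n$ be a power of $p$, and let $T=g_1\cdots g_{kn-1}$. The number of $(n-1)$-subsets $I\subseteq\{1,\dots,kn-1\}$ with $\sum_{i\in I}g_i=\sigma(T)$ is congruent to $1$ modulo $p$.
\end{lemma}

\begin{proof}
Write $[g]$ for the image of $g$ in $\F_p[G]$. The augmentation ideal $J$ is nilpotent of dimension $n-1$, so $J^n=0$. Expand the product of the factors $1-t[g_i]=(1-t)-t([g_i]-1)$. Every nonzero term uses at most $n-1$ of the elements $[g_i]-1\in J$. Hence
\[
\prod_{i=1}^{kn-1}(1-t[g_i])=(1-t)^{(k-1)n}Q(t)=(1-t^n)^{k-1}Q(t)
\]
for some $Q\in\F_p[G][t]$ of degree at most $n-1$.

Let $q$ be the coefficient of $t^{n-1}$ in $Q$, and let $e_j$ be the $j$th elementary symmetric function of the $[g_i]$. The coefficients of $t^{n-1}$ and $t^{kn-1}$ give
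\[
(-1)^{n-1}e_{n-1}=q,\qquad(-1)^{kn-1}e_{kn-1}=(-1)^{k-1}q.
\]
As $(-1)^n=-1$ in $\F_p$, it follows that $e_{n-1}=e_{kn-1}=[\sigma(T)]$. Compare the coefficients of $[\sigma(T)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\mathcal B(S)$ be the set of unordered partitions of $\{1,\dots,kn\}$ into $k$ zero-sum blocks of size $n$. All monomials of $\Theta_G$ are zero-sum and of degree $n$, so the Leibniz rule gives
\[
c_k(S)=k!\sum_{\pi\in\mathcal B(S)}\prod_{B\in\pi}c(S_B),
\]
where $S_B$ is the subsequence indexed by $B$. Lemma~\ref{lem:valuation} with $L=n$ shows that $c(S_B)/n!\equiv(-1)^{n-1}\equiv1\pmod p$. Thus $u=c_k(S)/(k!\,(n!)^k)$ is a $p$-adic integer congruent to $|\mathcal B(S)|$ modulo $p$.

By Lemma~\ref{lem:olson} applied to $g_2\cdots g_{kn}$, the number of zero-sum blocks of size $n$ containing the index $1$ is congruent to $1$. The complement of such a block is zero-sum, so induction on $k$ gives $|\mathcal B(S)|\equiv1\pmod p$.

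Finally, every monomial of $\det(\cM_G)^k$ occurs in $\per(\cM_G)^k$, and every monomial of $\per(\cM_G)^k$ is zero-sum of degree $kn$. We have just shown that all such monomials occur in $\det(\cM_G)^k$.
\end{proof}

\section{On groups with a special Sylow subgroup}\label{sec:sylow}

In this section we prove Theorem~\ref{thm:sylow}. The missing terms will have all but two of their factors in a subgroup.

\begin{lemma}\label{lem:euler}
Let $H$ be a subgroup of index $m\ge2$, let $0\in A\subseteq H$, and let $w\in H$. Assume that:
\begin{enumerate}
\item[(i)] up to order, exactly one sequence $R$ over $A$ has length $|H|-1$ and sum $-w$, and the multiplicity $k$ of $0$ in $R$ is positive;
\item[(ii)] there is a zero-sum sequence $T$ over $A$ of length $|H|(m-1)$ in which $0$ has multiplicity $k(m-1)$.
\end{enumerate}
Then $\cD(G)<\cP(G)$.
\end{lemma}

\begin{proof}
Choose $u\in G\setminus H$ and put $v=w-u$. By \eqref{eq:theta},
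\[
\partial_u\partial_v\Theta_G=\Theta_G\Bigl(\sum_\chi\frac{\chi(u)}{\ell_\chi}\sum_\chi\frac{\chi(v)}{\ell_\chi}-\sum_\chi\frac{\chi(w)}{\ell_\chi^2}\Bigr).
\]
Set $x_g=0$ for $g\notin H$. Then $\ell_\chi$ depends only on $\chi|_H$. Each character of $H$ has $m$ extensions to $G$, and their values at $u$ add up to zero. So the expression becomes
\[
-m\,\Theta_H^m\sum_{\psi\in\widehat H}\frac{\psi(w)}{\ell_\psi^2}=m\,\Theta_H^m\,\partial_0\Bigl(\frac{\partial_w\Theta_H}{\Theta_H}\Bigr).
\]
Next set $x_g=0$ for $g\notin A$, and let $\theta$ be the resulting specialization of $\Theta_H$. The monomials of $\Theta_H$ are zero-sum, so by (i) the polynomial $\partial_w\Theta_H$ specializes to $\gamma x_R$ for some constant $\gamma$. We obtain
\[
m\gamma\,\theta^m\partial_0\Bigl(\frac{x_R}{\theta}\Bigr)=m\gamma\,\frac{x_R}{x_0}\Bigl(k-\frac{x_0\partial_0}{m-1}\Bigr)\theta^{m-1}.
\]
The operator in parentheses multiplies each monomial by a scalar, and by (ii) this scalar is zero for $x_T$. Hence $x_ux_v(x_R/x_0)x_T$ does not occur in $\Theta_G$, although it is zero-sum of degree $n$.
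\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
(1) Let $H=\langle g\rangle$ be the given subgroup, let $q$ be a prime dividing $\gcd(h,m-1)$, and put $k=h/q$. Apply Lemma~\ref{lem:euler} with
\[
A=\{0,g\},\quad w=(k+1)g,\quad R=0^kg^{h-1-k},\quad T=0^{k(m-1)}g^{(h-k)(m-1)}.
\]
The sequence $T$ is zero-sum because $h$ divides $k(m-1)$.

(2) Let $H$ be the Sylow $2$-subgroup. Its index $m$ is odd and exceeds $1$. If $H$ is cyclic, then (1) applies. Otherwise $H=\{0,g,g',g+g'\}$, and we apply Lemma~\ref{lem:euler} with
\[
A=\{0,g,g'\},\quad w=g+g',\quad R=0\cdot g\cdot g',\quad T=0^{m-1}g^{3(m-1)}.
\]

(3) Let $P$ be the Sylow $3$-subgroup, of index $m>1$. If $m\equiv1\pmod3$, then (1) applies. Otherwise $m$ has a prime factor $q\equiv2\pmod3$, and $G$ has a cyclic subgroup $P\oplus C_q$ of index $m/q\equiv1\pmod 3$. Use (1) if this index exceeds $1$, and Theorem~\ref{thm:cyclic} if it equals $1$.
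\end{proof}

\section{Sequences with at most two zero-sum blocks}\label{sec:blocks}

In this section we prove the first two cases of Theorem~\ref{thm:exponent}. We use sequences for which the sum in Lemma~\ref{lem:partition} involves at most two blocks. Given a positive integer $y$, put $z=y+1$ and
\[
\beta_j=\frac{j!\,(y-j)!}{(y+1)!}=\frac1{z\binom yj}=\int_0^1\xi^j(1-\xi)^{y-j}\,d\xi\qquad(0\le j\le y).
\]
These numbers satisfy
\begin{equation}\label{eq:carry}
(y-j+1)\beta_j=j\beta_{j-1}\qquad(1\le j\le y).
\end{equation}
For a sequence $Z$ of length $y$ and an element $t\in G$, define
\[
F(Z,t)=\sum_{\substack{I\subseteq\{1,\dots,y\}\\ \sigma(Z_I)=t}}\beta_{|I|}.
\]

\begin{lemma}\label{lem:two}
If $Z$ is zero-sum free of length $y\le n-2$ and $F(Z,t)=1/n$, then $\cD(G)<\cP(G)$.
\end{lemma}

\begin{proof}
Form a zero-sum sequence $T$ by appending $-t$ and $t-\sigma(Z)$ to $Z$. Every block of a partition in $\Pi_0(T)$ contains one of the two new terms. So there are at most two blocks, and the partitions with two blocks correspond to the sets $I$ with $\sigma(Z_I)=t$. The block sizes are then $|I|+1$ and $y-|I|+1$. Lemma~\ref{lem:partition} gives
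\[
c(T\,0^{n-y-2})=\pm(n-y-2)!\,n\,(y+1)!\,\bigl(1-nF(Z,t)\bigr)=0.\qedhere
\]
\end{proof}

For example, let $G=C_{10}\oplus C_2\oplus C_2$ and $Z=(1,0,0)^4\,(1,0,1)^2\,(0,1,0)$. Exactly seven sets $I$ give the sum $t=(2,1,0)$, all of size three. Hence $F(Z,t)=7/280=1/40$, and $\cD(G)<\cP(G)$.

The next proof takes its choice of $z$ from the cyclic case in \cite{CMMS}.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(1)]
By Theorem~\ref{thm:cyclic} we may assume that $d=n/2$. The Chinese remainder theorem gives $z$ with $2\le z\le n-1$ and $n\mid z(z-1)$. Replacing $z$ by $n+1-z$ if necessary, we may assume that $z\le d$. Put $K=z(z-1)/n$, so that $1\le K\le z-1$.

Let $g$ have order $d$, and let $v\notin\langle g\rangle$. Then $Z=g^{z-2}v$ is zero-sum free, and
\[
F\bigl(Z,v+(K-1)g\bigr)=\binom{z-2}{K-1}\beta_K=\frac K{z(z-1)}=\frac1n.\qedhere
\]
\end{proof}

In the remaining cases we first write $1/n$ as an integer combination of the $\beta_j$. We then make the coefficients small and nonnegative by carrying, and finally realize them as numbers of subsequences. For the first step, recall that a rational number $a$ lies in the $\Z$-span of nonzero rationals $a_1,\dots,a_k$ if and only if $v_p(a)\ge\min_jv_p(a_j)$ for all primes $p$.

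\begin{lemma}\label{lem:span}
Let $h,i\ge0$ with $h+i\le y$, and suppose that $p^r\mid z-i$. Then $v_p(\beta_{h+j})\le-r$ for some $0\le j\le i$.
\end{lemma}

\begin{proof}
This follows from
\[
\sum_{j=0}^i\binom ij\beta_{h+j}=\int_0^1\xi^h(1-\xi)^{y-i-h}\,d\xi=\frac1{(z-i)\binom{y-i}h}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
Let $d$ be the exponent of $G$. Let $s\ge2$ and $z=y+1$ be integers with
\[
n\le s^s,\qquad y\ge36s^2,\qquad128s^3z\le d.
\]
If the order of each Sylow subgroup of $G$ divides one of $z,z-1,\dots,z-s$, then $\cD(G)<\cP(G)$.
\end{proposition}

\begin{proof}
\emph{Step 1: expanding $1/n$.} Each $\beta_j$ is the reciprocal of an integer. Together with Lemma~\ref{lem:span} for $h=s$, this shows that $1/n$ is an integer combination of $\beta_s,\dots,\beta_{2s}$. Using \eqref{eq:carry} for $j=2s,\dots,s+1$ in turn, bring the coefficient of $\beta_j$ into $[0,y-j+1)$. For $1\le j\le2s$ we have $\beta_j\le\beta_{j-1}/2$, so the terms with $j>s$ now add up to at most
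\[
2y\beta_{s+1}<2\binom y{s+1}^{-1}\le2\Bigl(\frac{s+1}y\Bigr)^{s+1}<s^{-s}\le\frac1n.
\]
The coefficient of $\beta_s$ is therefore nonnegative. Continuing with $j=s,\dots,2$, we reach
\[
\frac1n=\sum_{j=1}^{2s}K_j\beta_j
\]
with integers $K_j\ge0$, where $K_j<y$ for $j\ge2$. Moreover $K_1\le zy/n\le y/4$. Put $R=\lceil\sqrt y\,\rceil$ and $e_1=K_1$. For $j\ge2$ write $K_j=Rf_j+e_j$ with $0\le e_j,f_j<R$.

\emph{Step 2: the sequence.} Let $a_i=4s^2+i$ for $1\le i\le2s$. Put $P_j=a_1+\dots+a_j$, with $P_0=0$, and $\Lambda=16s^3$. Then $P_{2s}<\Lambda$. The only subset of the $a_i$ with sum $P_j$ is $\{a_1,\dots,a_j\}$. Indeed, a subset with fewer than $j$ elements has sum at most $(j-1)(4s^2+2s)<4s^2j$, and any other subset with at least $j$ elements has sum larger than $P_j$.

Consider the following list of positive integers:
\begin{itemize}
\item the numbers $a_1,\dots,a_{2s}$, and $R$ copies of $2\Lambda$;
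\item $e_j$ copies of $7\Lambda-P_{j-1}$, for $1\le j\le2s$;
\item $f_j$ copies of $5\Lambda-P_{j-2}$, for $2\le j\le2s$.
\end{itemize}
Its length is at most $2s+R+y/4+2(2s-1)R\le y/4+4sR\le y$. Add copies of $8\Lambda$ until the length is $y$. The total is then at most $8\Lambda y<d$.

We determine the sublists with sum $7\Lambda$. Call an entry \emph{heavy} if it exceeds $4\Lambda$. A sublist without heavy entries has sum in $[0,\Lambda)$ modulo $2\Lambda$, and two heavy entries add up to more than $8\Lambda$. So there is exactly one heavy entry, and it is not $8\Lambda$. An entry $7\Lambda-P_{j-1}$ must be completed by $a_1,\dots,a_{j-1}$. An entry $5\Lambda-P_{j-2}$ must be completed by $a_1,\dots,a_{j-2}$ and one of the $R$ copies of $2\Lambda$. Thus there are exactly $e_j+Rf_j=K_j$ such sublists of size $j$.

Multiplying the list by an element $g$ of order $d$ gives a zero-sum free sequence $Z$ with $F(Z,7\Lambda g)=1/n$. Lemma~\ref{lem:two} completes the proof.
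\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(2)]
Take $s=N$ and $z=36N^2+1$ in Proposition~\ref{prop:small}. Since $n$ is a product of distinct integers not exceeding $N$, we have $n\le N!\le s^s$. Each of these integers divides one of $z,\dots,z-s$. Finally, $128s^3z\le128\cdot37N^5\le d$.
\end{proof}

\section{On groups of large exponent}\label{sec:large}

In this section we prove Theorem~\ref{thm:exponent}(3) and deduce Theorem~\ref{thm:count}. Here $z$ may have to be as large as $d/2$, so almost all terms of $Z$ will be equal to one element of order $d$.

Assume the hypotheses of Theorem~\ref{thm:exponent}(3). Put
\[
m=n/d,\qquad s=\lceil2n^{1/16}\rceil,
\]
so that $s\ge2m$ and $n\asymp s^{16}$. By case (1) we may assume that $m\ge3$. We always take $n$ sufficiently large. In the proof of Theorem~\ref{thm:exponent}(3), all implied constants are absolute and $o(1)$ refers to $n\to\infty$, uniformly in $G$. Write $N_p=p^{v_p(n)}$.

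\begin{lemma}\label{lem:choice}
There are an integer $z$ and a factorization $n=n_1n_2$ into coprime factors such that:
\begin{enumerate}
\item[(i)] $\sqrt n\le z\le d/2+s$;
\item[(ii)] $n_1\mid z$, and $n_2\mid z-i$ for some $0\le i\le s$;
\item[(iii)] if integers $0\le j_p\le\min(s,N_p-1)$ are given for the primes $p\mid n_2$, then every interval of positive reals of length at least $2\sqrt{ns}$ contains an integer $b$ with $p\nmid\binom b{j_p}$ for all $p\mid n_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the numbers $N_p$ in decreasing order, stopping as soon as the product is at least $\sqrt{n/s}$. Call this product $n_1$, and write $n_1=n'q$, where $q$ is the last factor used. Put $n_2=n/n_1$. Then
\[
n'<\sqrt{n/s},\qquad n_2\le\sqrt{ns},\qquad n_1\ge\sqrt{n/s}\ge2m.
\]
We also have $n_2\ge2m$. Indeed, if $n'=1$, then $n_2=n/N\ge2m$ because $d\ge2N$. Otherwise $q<n'$, so $n_1<n/s$ and $n_2>s$.

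We check that both factors have the property in (iii). If $b\equiv-1\pmod{N_p}$ and $j<N_p$, then $p\nmid\binom bj$ by Lucas' theorem. For $n_2$ it therefore suffices to take $b\equiv-1\pmod{n_2}$. For $n_1$, the interval contains $s+1$ consecutive terms of the progression $b\equiv-1\pmod{n'}$, and each of them works for all primes dividing $n'$. Let $p$ be the prime dividing $q$. The $j_p$th finite difference of $\binom b{j_p}$ along the progression is $(n')^{j_p}$, which is prime to $p$. So one of these terms works for $p$ as well.

Since $n_2\ge2m$, the integer $K=\lfloor d/(2n_1)\rfloor$ is positive. Dirichlet's approximation theorem gives integers $1\le k\le K$ and $k'$ with
\[
|kn_1-k'n_2|\le\frac{n_2}{K+1}<2m\le s.
\]
As $n_1\ge2m$, we have $k'\ge1$. Take $z=\max(kn_1,k'n_2)$, and interchange the names of $n_1$ and $n_2$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(3)]
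Take $z=y+1$ from Lemma~\ref{lem:choice}. If $128s^3z\le d$, then Proposition~\ref{prop:small} applies. We may therefore assume that $z>d/(128s^3)$, which gives
\begin{equation}\label{eq:size}
y\gg s^{12},\qquad zy/n\gg s^8.
\end{equation}

\emph{Step 1: the multiplicity $b$.} For $p\mid n_2$, the least nonnegative residue $i_p$ of $z$ modulo $N_p$ is at most $\min(s,N_p-1)$. Lemma~\ref{lem:span} with $h=1$ gives $j_p\le i_p$ with $v_p(\beta_{j_p+1})\le-v_p(n)$. For an integer $b$, put $\nu=y-1-b$. The condition
\begin{equation}\label{eq:nu}
\frac y{200s^2}\le y-3s\nu\le\frac y{100s^2}
\end{equation}
confines $b$ to an interval of length $y/(600s^3)\gg s^9$, whereas $\sqrt{ns}\ll s^{17/2}$. By Lemma~\ref{lem:choice}(iii), we can fix $b$ satisfying \eqref{eq:nu} such that $p\nmid\binom b{j_p}$ for all $p\mid n_2$. Note that $\nu\le y/(3s)$ and $\nu=(\frac13-o(1))y/s$.

Define
\[
U_j=\binom bj\beta_{j+1}\quad(0\le j\le s),\qquad V_j=\binom bj\beta_{j+2}\quad(0\le j<s).
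\]
For $p\mid n_2$ we have $v_p(U_{j_p})\le-v_p(n)$. For every other prime, $v_p(U_0)\le-v_p(n)$, since $U_0=1/(zy)$ and $n_1\mid z$. Hence $1/n$ lies in the $\Z$-span of $U_0,\dots,U_s$.

Directly from the definitions,
\[
U_j=\frac{j+1}{zy}\prod_{i=0}^{j-1}\Bigl(1-\frac\nu{y-1-i}\Bigr),\qquad V_j=\frac{j+2}{y-1-j}\,U_j.
\]
Consequently
\begin{equation}\label{eq:UV}
U_j\le\frac{s+1}{zy},\qquad V_j\ll\frac{s^2}{zy^2},\qquad U_s\ge\Bigl(\frac23-o(1)\Bigr)\frac s{zy}.
\end{equation}

\emph{Step 2: carrying.} For $0\le j<s$ put $\rho_j=y-1-j-3s\nu$. By \eqref{eq:size} and \eqref{eq:nu}, we have $y/s^2\ll\rho_j\le y/(100s^2)$. The following relations hold:
\begin{align}
(j+1)U_{j+1}&=(b-j)V_j,\label{eq:r1}\\
(y-1-j)V_j&=(j+2)U_j,\label{eq:r2}\\
\rho_jV_j&=3s(j+1)U_{j+1}-(3s-1)(j+2)U_j.\label{eq:r3}
\end{align}
The first two are immediate. They give $\nu V_j=(j+2)U_j-(j+1)U_{j+1}$, and the third follows.

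Put $E=s^7/(zy)$. By \eqref{eq:size}, $E<1/n$. Let
\[
u^*=\Bigl\lfloor\frac{1/n-E}{U_s}\Bigr\rfloor\ge0,\qquad r=\frac1n-u^*U_s.
\]
Then $E\le r\le2E$, and $r$ is an integer combination of $U_0,\dots,U_s$. We modify this combination for $j=s-1,\dots,0$ in turn, as follows.
\begin{itemize}
\item Use \eqref{eq:r1} to bring the coefficient of $U_{j+1}$ into $[0,j]$.
\item Use \eqref{eq:r2} to bring the coefficient of $V_j$ into $[0,y)$.
\item Use \eqref{eq:r3} to bring the coefficient of $V_j$ into $[0,\rho_j)$. This adds to the coefficient of $U_{j+1}$ a nonnegative integer of size at most $3s(j+1)y/\rho_j\ll s^4$.
\end{itemize}
Stage $j$ changes only the coefficients of $U_{j+1}$, $V_j$ and $U_j$. We end with
\[
r=u_0U_0+\sum_{j=1}^su_jU_j+\sum_{j=0}^{s-1}f_jV_j,
\]
where all coefficients are integers, $0\le u_j\ll s^4$ for $j\ge1$, and $0\le f_j<\rho_j$. By \eqref{eq:UV}, the two sums together are $O(s^6/(zy))$, which is less than $E$. Hence $0\le u_0\le2s^7$.

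Since $m\ge3$, we have $z/n\le\frac16+o(1)$, so \eqref{eq:UV} gives $u^*\le(\frac14+o(1))y/s$. Replace $u_s$ by $u_s+u^*$. We have now found nonnegative integers $u_j,f_j$ with
\begin{equation}\label{eq:final}
\frac1n=\sum_{j=0}^su_jU_j+\sum_{j=0}^{s-1}f_jV_j,
\qquad
\sum_ju_j+\sum_jf_j\le\Bigl(\frac14+\frac1{100}+o(1)\Bigr)\frac ys<\nu.
\end{equation}

\emph{Step 3: the sequence.} Write $G=\Z/d\Z\oplus A$ with $|A|=m\ge3$. Choose distinct nonzero elements $\alpha,\tau\in A$, and put $M=2s+1$. Let $Z$ consist of $b$ copies of $(1,0)$, one copy of $(0,\alpha)$, and the following $\nu$ \emph{heavy} terms:
\begin{itemize}
\item $u_j$ copies of $(M-j,\tau)$, for $0\le j\le s$;
\item $f_j$ copies of $(M-j,\tau-\alpha)$, for $0\le j<s$;
\item as many copies of $(M+1,0)$ as are needed to reach $\nu$.
\end{itemize}
The length of $Z$ is $b+1+\nu=y\le n-2$. As integers, its first coordinates add up to at most
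\[
y+(2s+2)\nu\le\Bigl(\frac53+o(1)\Bigr)y\le\Bigl(\frac56+o(1)\Bigr)d<d.
\]
Only the nonzero term $(0,\alpha)$ has first coordinate $0$, so $Z$ is zero-sum free.

Consider a subsequence with sum $t=(M,\tau)$. Its first coordinates add up to $M$ as integers. It contains a heavy term, because $\tau\notin\{0,\alpha\}$. It contains only one, because each heavy term has first coordinate at least $s+1$. This term is not $(M+1,0)$. A term $(M-j,\tau)$ must be completed by $j$ copies of $(1,0)$, and so contributes $U_j$ to $F(Z,t)$. A term $(M-j,\tau-\alpha)$ must be completed by $j$ copies of $(1,0)$ and the term $(0,\alpha)$, and so contributes $V_j$. By \eqref{eq:final} we get $F(Z,t)=1/n$, and Lemma~\ref{lem:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The $\pi(X)$ groups of prime order satisfy $\cD(G)=\cP(G)$ by Theorem~\ref{thm:powers}. It suffices to bound the number of other groups with this property and with $n_0\le n\le X$. By Theorem~\ref{thm:exponent}(3), each of them falls into one of three classes:
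\begin{enumerate}
\item[(a)] $n$ is a prime power but not a prime;
\item[(b)] $n$ is not a prime power, $d\ge n^{15/16}$ and $d<2N$;
\item[(c)] $d<n^{15/16}$.
\end{enumerate}

In class (b), the Sylow subgroup of order $N$ is not cyclic, since otherwise $d\ge2N$. So $N$ is a prime power that is not a prime, and $n/N<2X^{1/16}$. Thus only $O(X^{1/2+1/16})$ orders occur in classes (a) and (b). There are $O_\varepsilon(n^\varepsilon)$ abelian groups of order $n$, so these classes contain $O_\varepsilon(X^{9/16+\varepsilon})$ groups.

In class (c), we have $G=C_d\oplus A$, where $d\le X^{15/16}$ is a multiple of $\exp(A)$. The number of these groups is at most
\[
\sum_{|A|\le X}\frac{X^{15/16}}{\exp(A)}\le X^{15/16+\varepsilon}\sum_A\frac1{|A|^\varepsilon\exp(A)}.
\]
The last sum runs over all finite abelian groups. It is an Euler product whose factor at $p$ is $1+O_\varepsilon(p^{-1-\varepsilon})$, so it converges.
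\end{proof}

\section{Concluding remarks}

We have not settled Problem~\ref{prob} for all groups. By Lemma~\ref{lem:valuation}, a zero-sum sequence $S$ with $c(S)=0$ has more than $N$ nonzero terms. Lemma~\ref{lem:two} can therefore succeed only if $G$ has a zero-sum free sequence of length at least $N-1$. Such a sequence has length less than $d(1+\log(n/d))$; see \cite[Theorem 1.1]{AGP}. So our method needs a hypothesis comparing $d$ with $N$, although we have not tried to optimize the exponents $5$ and $15/16$. The groups $C_6^r$ with $r$ large are beyond this method and are not covered by Theorem~\ref{thm:sylow}. We do not know whether they satisfy $\cD(G)<\cP(G)$.

Theorems~\ref{thm:cyclic} and~\ref{thm:powers} together show that $\det(\cM_{C_n})^k$ and $\per(\cM_{C_n})^k$ have the same monomials for all $k$ if and only if $n$ is a prime power. When $n$ is not a prime power, we do not know whether a term is missing for each individual $k\ge2$.

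\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{CMMS} L. Colarte, E. Mezzetti, R. M. Mir\'o-Roig and M. Salat, \emph{On the coefficients of the permanent and the determinant of a circulant matrix: applications}, Proc. Amer. Math. Soc. \textbf{147} (2019), 547--558.

\bibitem{Hall} M. Hall, Jr., \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.

\bibitem{LZ} M.-S. Li and H. Zhang, \emph{The group permanent determines the finite abelian group}, Electron. J. Combin. \textbf{31} (2024), no. 4, P4.44.

\bibitem{Mal} J. Malenfant, \emph{On the matrix-element expansion of a circulant determinant}, arXiv preprint, 2015.

\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite Abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

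\bibitem{Pan} D. I. Panyushev, \emph{Fredman's reciprocity, invariants of abelian groups, and the permanent of the Cayley table}, J. Algebraic Combin. \textbf{33} (2011), 111--125.

\bibitem{Thomas} H. Thomas, \emph{The number of terms in the permanent and the determinant of a generic circulant matrix}, J. Algebraic Combin. \textbf{20} (2004), 55--60.

\bibitem{WZ} X. Wang and H. Zhang, \emph{On immanants of Cayley tables}, arXiv preprint, May 2026.

\bibitem{YYS} N. Yamaguchi, Y. Yamaguchi and G. Shibukawa, \emph{Principal specialization of monomial symmetric polynomials and group determinants of cyclic groups}, arXiv:2203.14422.

\end{thebibliography}

\end{document}
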